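\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\upto}{,\ldots,}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\height}{\operatorname{ht}}

\begin{document}

\title{Krull dimension and leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemper and Trung proved that, for any monomial order, the Krull dimension of a
Noetherian ring is the supremum of the lengths of its independent sequences.
We give a short proof which treats all orders at once and does not approximate
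them by weights. The upper bound follows from Krull's argument for the
principal ideal theorem, applied to ideals of leading coefficients. The lower
bound is a count of lengths. The version for monomial preorders follows in a
few lines.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a nonzero commutative Noetherian ring and $R[X] = R[x_1 \upto x_s]$.
The purpose of this note is to give a simple proof of a theorem of Kemper and
Trung \cite{KT}, which describes $\dim R$ by polynomial relations among the
elements of $R$.

A \emph{monomial order} is a total order $\prec$ on the monomials of $R[X]$
which is compatible with multiplication and has $1$ as its least element. The
least term of a nonzero polynomial $f$ is denoted by $\ini_\prec(f)$. Elements
$a_1 \upto a_s \in R$ form a \emph{dependent sequence} for $\prec$ if
$f(a_1 \upto a_s) = 0$ for some nonzero $f \in R[X]$ such that $\ini_\prec(f)$
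has an invertible coefficient. If there is no such $f$, they form an
\emph{independent sequence}. Lombardi \cite{Lo} showed that $\dim R < s$ exactly
when all sequences of length $s$ are dependent for the lexicographic order.
The theorem of Kemper and Trung \cite[Theorem~2.7]{KT} says that for
$s > \dim R$ all sequences of length $s$ are dependent for all monomial orders,
while for $s \le \dim R$ there is one sequence of length $s$ which is
independent for all monomial orders.

The difficult part is the first assertion. In \cite{KT} it is proved for
weighted degrees, by computing the dimension of the associated graded ring of a
filtration. It is then transferred to orders in which each monomial has
finitely many predecessors, by approximating initial ideals with weights.
Finally it is transferred to all orders, by a substitution based on Robbiano's
classification of monomial orders. Later, Kemper and Yengui
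\cite[Theorem~6]{KY} derived the assertion from Lombardi's result for orders
given by a rational matrix, with the valuative dimension in place of $\dim R$.
To return to $\dim R$ one needs the nontrivial fact that the two dimensions
agree for Noetherian rings, and irrational orders are not covered.

Our idea is to replace each $x_i$ by $x_i^{-1}$. This turns least terms into
leading terms, for which division terminates, and the problem becomes that of
finding a monic polynomial in the ideal $(1 - a_1x_1 \upto 1 - a_sx_s)$. For an
ideal $I$ of $R[X]$, let $L(I) \subseteq R$ be its ideal of leading
coefficients. A determinant shows that two nested ideals with the same $L$
differ only by a monic factor. It follows that adding a nonzerodivisor to $I$
moves $L(I)$ out of all its minimal primes. Doing this $s$ times gives either a
monic polynomial or a chain of primes of length $s$ in $R$. The argument needs
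only the Hilbert basis theorem, Dickson's lemma, and the fact that a Noetherian
ring of dimension zero is Artinian. For the second assertion we also use the
dimension theorem for local rings.

Several ingredients have classical models. The use of $L(I)$ to produce monic
polynomials goes back to Suslin, who proved $\height L(I) \ge \height I$ in one
variable (see \cite[Chapter~III, \S3]{La}). The proof of
Proposition~\ref{step} imitates Krull's proof of the principal ideal theorem.
Lemma~\ref{determinant} is an analogue of the fact that nested ideals with the
same leading ideal agree in the localization attached to the order
\cite[Lemma~1.6.7]{GP}. Guyot and Yengui \cite{GY} consider $L(I)$ for general
monomial orders, and in one variable they obtain Lombardi's relation from a
monic polynomial in $(1 + ax, b)$. The count in Proposition~\ref{parameters} is
that of Kemper \cite[Section~2]{Ke}, with the weights removed.

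Section~1 contains the results on leading coefficients, and Section~2 the proof
of the theorem. In Section~3 we deduce its extension to monomial preorders
\cite[Theorem~3.5]{KT}, which includes the weighted version
\cite[Theorem~1.8]{KT}. We do not revisit the further results of \cite{KT} on
sequences in a given ideal and on algebras over Jacobson rings.

\section{Leading coefficients of polynomial ideals}

In this section we show that an ideal of $R[X]$ generated by more than $\dim R$
successive nonzerodivisors contains a monic polynomial.

Fix a monomial order $\prec$. By Dickson's lemma it is a well-order. The
\emph{leading term} of a nonzero polynomial is its largest term, and the
polynomial is \emph{monic} if this term has coefficient $1$. For an ideal $I$ of
$R[X]$, let $L(I)$ consist of $0$ and the leading coefficients of the nonzero
elements of $I$. Thus $I$ contains a monic polynomial if and only if
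$1 \in L(I)$.

The set $L(I)$ is an ideal of $R$. Indeed, if $g,h \in I$ have leading terms
$cu$ and $dv$, and $b \in R$, then $bc + d$ is either zero or the leading
coefficient of $bvg + uh$. Moreover, for every prime $P$ of $R$,
\begin{equation} \label{local}
L(IR_P[X]) = L(I)R_P.
\end{equation}
Here the inclusion $\supseteq$ is clear. Conversely, an element of $IR_P[X]$
is, up to a unit of $R_P$, the image of some $g \in I$. After multiplying $g$
by a suitable element of $R \setminus P$, we may assume that none of its terms
vanishes in $R_P[X]$. Then the leading coefficient of $g$ maps to the leading
coefficient of its image.

\begin{lemma} \label{determinant}
Let $I \subseteq J$ be ideals of $R[X]$ with $L(I) = L(J)$. Then
$pJ \subseteq I$ for some monic polynomial $p$.
\end{lemma}

\begin{proof}
We may assume $J \ne 0$. By the Hilbert basis theorem, $J$ has a Gr\"obner
basis $g_1 \upto g_r$. This means that the leading terms $c_jm_j$ of the $g_j$
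generate the same ideal as the leading terms of all elements of $J$. If
$h \in J$ has leading monomial $m$, we can cancel its leading term by
subtracting an $R$-linear combination of products $ug_j$, where $u$ is a
monomial with $um_j = m$. Since $\prec$ is a well-order, repeating this step
writes $h$ as an $R$-linear combination of products $ug_j$ with
$um_j \preceq m$. In particular, the $g_j$ generate $J$.

Each $c_i$ is the leading coefficient of an element of $I$. Multiplying these
elements by monomials, we obtain $h_1 \upto h_r \in I$ and a single monomial $t$
such that $h_i$ has leading term $c_itm_i$. All monomials of $tg_i - h_i \in J$
are smaller than $tm_i$. Hence we can write
\begin{equation} \label{division}
tg_i - h_i = \sum_{j=1}^r q_{ij}g_j,
\quad \text{where } um_j \prec tm_i \text{ for each monomial $u$ of } q_{ij}.
\end{equation}
Let $p$ be the determinant of the matrix $(t\delta_{ij} - q_{ij})$. This matrix
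maps the column $(g_j)$ to the column $(h_i)$. Multiplying by its adjugate, we
get $pg_j \in I$ for all $j$, so $pJ \subseteq I$.

It remains to see that $p$ is monic. Expand the determinant completely. By
\eqref{division}, $p - t^r$ is an $R$-linear combination of products of
monomials $u_1 \cdots u_r$ such that, for some permutation $\sigma$, we have
$u_im_{\sigma(i)} \preceq tm_i$ for all $i$, with at least one inequality
strict. Multiplying these inequalities and cancelling $m_1 \cdots m_r$ gives
$u_1 \cdots u_r \prec t^r$. So the leading term of $p$ is $t^r$.
\end{proof}

\begin{prop} \label{step}
Let $I$ be an ideal of $R[X]$ and let $f \in R[X]$ be a nonzerodivisor modulo
$I$. Then no minimal prime over $L(I)$ contains $L(I + (f))$.
\end{prop}

\begin{proof}
Let $P$ be a minimal prime over $L(I)$. Localization preserves nonzerodivisors,
so by \eqref{local} we may assume that $R$ is local with maximal ideal $P$. Then
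$R/L(I)$ is Artinian. The ideals $L(I + (f^n))$ form a descending chain and
contain $L(I)$. Hence
\[
L(I + (f^{n+1})) = L(I + (f^n))
\]
for some $n$. By Lemma~\ref{determinant} there is a monic $p$ with
$pf^n \in I + (f^{n+1})$, say $(p - qf)f^n \in I$. Cancelling $f^n$ gives
$p \in I + (f)$, and therefore $1 \in L(I + (f))$.
\end{proof}

\begin{cor} \label{monic}
Let $I_j = (f_1 \upto f_j) \subseteq R[X]$ for $j = 0 \upto n$, and assume that
each $f_j$ is a nonzerodivisor modulo $I_{j-1}$. Then every prime containing
$L(I_n)$ has height at least $n$. In particular, $I_n$ contains a monic
polynomial if $n > \dim R$.
\end{cor}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. A prime $P$ containing
$L(I_n)$ contains $L(I_{n-1})$, and it is not minimal over this ideal by
Proposition~\ref{step}. So $P$ properly contains a prime of height at least
$n-1$. If $n > \dim R$, it follows that no prime contains $L(I_n)$, so
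$1 \in L(I_n)$.
\end{proof}

\section{Dependent and independent sequences}

In this section we prove the theorem of Kemper and Trung. We abbreviate
$f(a_1 \upto a_s)$ to $f(a)$. The link with Section~1 is the following
observation.

\begin{lemma} \label{reverse}
If $(1 - a_1x_1 \upto 1 - a_sx_s)$ contains a polynomial which is monic for
$\prec$, then $a_1 \upto a_s$ is dependent for $\prec$.
\end{lemma}

\begin{proof}
Let $p = \sum_j q_j(1 - a_jx_j)$ be monic. For $q \in R[X]$, let $q^*$ be the
Laurent polynomial $q(x_1^{-1} \upto x_s^{-1})$. Choose a monomial $m$ such that
all $mq_j^*/x_j$ are polynomials. Then
\[
f := mp^* = \sum_{j=1}^s \frac{mq_j^*}{x_j}\,(x_j - a_j)
\]
is a polynomial with $f(a) = 0$. The terms of $f$ are the $c\,m/u$, where $cu$
runs through the terms of $p$. Since $u \prec v$ is equivalent to
$m/v \prec m/u$, the least term of $f$ comes from the leading term of $p$. So
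its coefficient is $1$.
\end{proof}

\begin{ex}
Let $R = \ZZ$ and $x_1 \prec x_2$. The ideal $(1 - 4x_1, 1 - 6x_2)$ contains the
monic polynomial $p = x_1x_2 + 2x_1^2 - x_2$. Taking $m = x_1^2x_2$ we get
$f = x_1 + 2x_2 - x_1^2$, which vanishes at $4,6$ and has least term $x_1$.
\end{ex}

To construct independent sequences we use the dimension theorem
\cite[Theorem~13.4]{Ma} in the following form. A Noetherian local ring $(R,\m)$
has finite dimension $d$. It has a \emph{system of parameters}, that is, $d$
elements generating an $\m$-primary ideal $A$. For any such $A$ and large $n$,
the length $\ell(R/A^n)$ is a polynomial in $n$ of degree $d$.

\begin{prop} \label{parameters}
A system of parameters $a_1 \upto a_s$ of a Noetherian local ring $R$ is
independent for every monomial order.
\end{prop}

\begin{proof}
Suppose that it is dependent for $\prec$. Then there is a monomial $t$ such
that $t(a)$ is an $R$-linear combination of elements $v(a)$ with $v \succ t$.
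Every monomial divisible by $t$ has the same property.

Put $A = (a_1 \upto a_s)$ and $e = \deg t$. For $n > e$, let
$1 = u_1 \prec \cdots \prec u_N$ be the monomials of degree less than $n$. The
ideals
\[
F_k = A^n + \big(u_{k+1}(a) \upto u_N(a)\big), \qquad k = 0 \upto N,
\]
descend from $R$ to $A^n$. For $k \ge 1$, the ideal $F_k$ contains $v(a)$ for
every monomial $v \succ u_k$, since $v$ either follows $u_k$ in the list or has
degree at least $n$. The module $F_{k-1}/F_k$ is generated by $u_k(a)$. It is
killed by $A$ because $x_iu_k \succ u_k$, and it is zero if $t$ divides $u_k$.
Counting the $u_k$ which are not divisible by $t$, we obtain
\[
\ell(R/A^n) \le \ell(R/A)\left[\binom{n-1+s}{s} - \binom{n-e-1+s}{s}\right].
\]
The right side is $O(n^{s-1})$, which contradicts the dimension theorem.
\end{proof}

We can now put the two parts together.

\begin{theorem}[{Kemper and Trung \cite[Theorem~2.7]{KT}}] \label{main}
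For a Noetherian ring $R$ and an integer $s \ge 1$, the following hold.
\begin{enumerate}
\item If $s \le \dim R$, then some sequence of $s$ elements of $R$ is
independent for all monomial orders.
\item If $s > \dim R$, then all sequences of $s$ elements of $R$ are dependent
for all monomial orders.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Some prime has height at least $s$. This height is finite, and a longest
chain of primes below it contains a prime $P$ of height exactly $s$. Choose
$a_1 \upto a_s \in R$ whose images form a system of parameters of $R_P$. A
dependence relation over $R$ would remain one over $R_P$, contrary to
Proposition~\ref{parameters}.

(b) Let $a_1 \upto a_s \in R$ and $f_j = 1 - a_jx_j$. The ring
$R[X]/(f_1 \upto f_{j-1})$ is a polynomial ring in the variable $x_j$, and in it
$f_j$ has constant term $1$. So $f_j$ is a nonzerodivisor modulo
$(f_1 \upto f_{j-1})$. By Corollary~\ref{monic}, for each monomial order the
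ideal $(f_1 \upto f_s)$ contains a monic polynomial. Now apply
Lemma~\ref{reverse}.
\end{proof}

Hence, whichever monomial order is chosen, the lengths of independent sequences
have supremum $\dim R$.

\begin{remark*}
The proof of (b) uses the Noetherian hypothesis twice: for the finite Gr\"obner
basis in Lemma~\ref{determinant} and for the descending chain condition in
Proposition~\ref{step}. The hypothesis cannot be omitted. There is a
one-dimensional valuation domain containing two elements which are independent
for an irrational order \cite[Proposition~7]{KY}.
\end{remark*}

\section{Extension to monomial preorders}

In this section we allow ties between monomials, and we reduce this case to
the previous one.

Following \cite{KT}, a \emph{monomial preorder} is a strict partial order
$\prec$ on the monomials such that incomparability is an equivalence relation,
$1 \prec u$ for all $u \ne 1$, and $u \prec v$ is equivalent to $uw \prec vw$.
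Write $u \precsim v$ if $v \prec u$ does not hold. This relation is total,
transitive and compatible with multiplication. A monomial $u$ of a polynomial
$f$ is \emph{minimal} if $u \precsim v$ for all monomials $v$ of $f$. The
sequence $a_1 \upto a_s$ is \emph{dependent} for $\prec$ if $f(a) = 0$ for some
$f \in R[X]$ in which a minimal monomial has an invertible coefficient, and it
is \emph{independent} otherwise. Comparison of weighted degrees, with positive
integer weights, is a monomial preorder. It gives the weighted independent
sequences of \cite{KT}.

Breaking the ties of $\prec$ lexicographically yields a monomial order
$\prec^*$. Note that $u \prec v$ implies $u \prec^* v$, and that
$u \preceq^* v$ implies $u \precsim v$.

\begin{lemma} \label{ties}
If $a_1 \upto a_s$ is dependent for $\prec^*$, then it is dependent for
$\prec$. The converse holds if $(R,\m)$ is local and $(a_1 \upto a_s)$ is
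$\m$-primary.
\end{lemma}

\begin{proof}
The first claim holds because the $\prec^*$-least monomial of a polynomial is
minimal for $\prec$.

For the converse, let $f$ be a dependence relation for $\prec$. Write
$f = g - h$, where $g$ is the sum of the terms of $f$ with invertible
coefficient, and let $cu = \ini_{\prec^*}(g)$. Since $g$ involves a minimal
monomial of $f$, the monomial $u$ is minimal in $f$ as well. Choose $k \ge 1$
with $\m^k \subseteq (a_1 \upto a_s)$. The coefficients of $h$ lie in $\m$, so
$h^k = \sum_i a_ih_i$, where the $h_i$ involve only monomials of $h^k$. Each
such monomial $v$ satisfies $u^k \precsim v$, and hence $u^k \prec x_iv$.
Therefore
\[
g^k - \sum_{i=1}^s x_ih_i
\]
has $\prec^*$-least term $c^ku^k$. It vanishes at $a_1 \upto a_s$ because
$g(a) = h(a)$.
\end{proof}

\begin{theorem}[{Kemper and Trung \cite[Theorem~3.5]{KT}}]
Both parts of Theorem~\ref{main} hold with monomial preorders in place of
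monomial orders.
\end{theorem}

\begin{proof}
Part (b) follows from Theorem~\ref{main}(b) and the first claim of
Lemma~\ref{ties}. For (a), take $P$ and $a_1 \upto a_s$ as in the proof of
Theorem~\ref{main}(a). If this sequence were dependent for a monomial preorder
$\prec$, the same would be true in $R_P$. By Lemma~\ref{ties} it would then be
dependent for $\prec^*$ in $R_P$, contrary to Proposition~\ref{parameters}.
\end{proof}

\end{document}
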